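\documentclass[11pt,fleqn]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]

\def\bnu{\boldsymbol{\nu}}
\def\bc{\boldsymbol{c}}
\def\bone{\mathbf{1}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}

\title{Exact asymptotics of the stationary distribution of a three-dimensional QBD process: power laws and log-periodic oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a reflecting random walk on $\Z_+^3$ modulated by a finite phase process, that is, a three-dimensional quasi-birth-and-death (3D-QBD) process, with bounded batch arrivals allowed. Under a non-degeneracy condition we determine the exact asymptotics of its stationary distribution in the coordinate directions. The condition holds for almost all transition probabilities once the number of phases, or the bound on the batches, exceeds an absolute constant. There are two alternatives. Either the probabilities are asymptotic to $c\,n^{\alpha}r^{-n}$, where $\alpha\in\{0,-\frac12,-\frac32,-3,-1-\frac{\pi}{\beta}\}$ and $\beta$ is an explicit angle, or they are asymptotic to $\Psi(\log n)\,n^{\alpha}r^{-n}$, where $\Psi$ is positive and periodic. The second alternative occurs, with $\Psi$ not constant, on a set of parameters of positive measure. Hence the form of the two-dimensional formulae does not persist in dimension three.

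\smallskip
{\it Key words}: quasi-birth-and-death process, stationary distribution, exact asymptotics, three-dimensional reflecting random walk, log-periodicity
\end{abstract}

\section{Introduction}

Let $\{(X_t,J_t)\}$ be a Markov chain on $\Z_+^3\times S_0$, where $S_0$ is a finite set of phases, and suppose that its transition probabilities depend on the level $X_t$ only through the set of vanishing coordinates. Such chains describe three-node queueing networks with Markovian arrivals and phase-type services. Write $\bnu_x=(\nu_{x,j},\,j\in S_0)$ for the stationary distribution. We seek an explicit function to which $\bnu_{ne_k}$ is asymptotically equivalent as $n\to\infty$, where $e_k$ is a unit vector.

In two dimensions this problem is well understood. For walks without phases, see Malyshev \cite{Mal}, Borovkov and Mogul'skii \cite{BM}, Foley and McDonald \cite{FM}, Kobayashi and Miyazawa \cite{KM} and Li and Zhao \cite{LZ}. Along an axis the answer is $c\,n^\alpha r^{-n}$ with $\alpha\in\{1,0,-\frac12,-\frac32\}$. For 2D-QBD processes, Ozawa \cite{O13} found $r$, Ozawa and Kobayashi \cite{OK} obtained the exact formulae along the axes, and Ozawa \cite{O23} treated the other directions.

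The passage to higher dimensions is discussed in the surveys of Miyazawa \cite{M11} and Zhao \cite{Zhao}. There, large deviation principles are available (Dupuis and Ellis \cite{DE}, Ignatiouk-Robert \cite{IR}), as are partial results on the decay rates of generalized Jackson networks (Miyazawa \cite{M17}). Exact formulae are known for special models, such as the Brownian tandem queue of Dai, Dawson and Zhao \cite{DDZ}, and for regimes governed by a single change of measure, as in \cite{FM}. We know of no classification in dimension three.

We give such a classification away from degenerate parameters. It states that
\[
\bnu_{ne_k}\sim n^\alpha r^{-n}\bc\qquad\mbox{or}\qquad \bnu_{ne_k}\sim \Psi(\log n)\,n^\alpha r^{-n}\bc .
\]
The first formula holds when the most likely way to reach $ne_k$ is a finite polygon, and $\alpha$ can be read off from the polygon. The second holds when it is a spiral that visits the three axes infinitely often. The periodic function $\Psi$ is in general not constant.

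The two-dimensional proofs in \cite{KM,LZ,OK} continue generating functions of one variable. Here the boundary generating functions have two variables, and we work with paths instead. We cut a path into long stages, each governed by a translation invariant process, and short junctions, whose weights are exponentially summable. Then we apply a local limit theorem to each stage.

Several ingredients have precedents. The reduction of optimal paths by convexity and scaling follows Avram, Dai and Hasenbein \cite{ADH}, and optimal spirals were discovered by Liang and Hasenbein \cite{LH} for reflecting Brownian motion in the octant. The inequalities we use near an axis are related to Miyazawa's conditions for superharmonic vectors \cite{M15}. Our local limit theorem in a cone adapts the scheme of Denisov and Wachtel \cite{DW} to phases and to partially absorbing walls. Periodic factors produced by iteration are familiar from Odlyzko \cite{Od}.

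Section \ref{sec:model} describes the model and states the results. Section \ref{sec:paths} determines the optimal paths, and Section \ref{sec:kernels} estimates stages and junctions. The asymptotic formulae are derived in Section \ref{sec:asym}. Section \ref{sec:generic} proves that the non-degeneracy condition is generic. Two technical proofs are placed in the appendices.

\section{Preliminary and main results}\label{sec:model}

We write $|x|$ for the maximum norm, and $c,C$ for positive constants that may change from line to line. Phases are mostly suppressed. Thus a weight between two lattice points is an $s_0\times s_0$ matrix, where $s_0=|S_0|$, and inequalities are entry-wise.

\subsection{Three-dimensional QBD process}

Fix $L\ge1$ and put $D(x)=\{a:x_a=0\}$. From a level $x\ne0$ the process moves to $x+v$ according to a block $A_v^{D(x)}$, where $v\in\{-1,0,\dots,L\}^3$ and $v_a\ge0$ for $a\in D(x)$. From the origin it makes a bounded jump with an arbitrary law. When all jumps have size at most one, this is the 3D-QBD process. In general it becomes one, with more phases, after the lattice is grouped into cubes. The following is assumed throughout.

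\begin{assumption}\label{as:basic}
All the blocks $A_v^D$, $D\ne\{1,2,3\}$, are positive. The process is irreducible, and its return time to a fixed state has an exponential moment.
\end{assumption}

We denote by $G$ the Green function of the process killed at the origin.

\subsection{Local processes and their convex sets}

The sets $F_a=\{x\in\R_+^3:x_a=0\}$ are the {\it walls}. The {\it faces} are the orthant, the walls and the axes, that is, the sets $F_D=\{x\in\R^3_+:x_a=0,\,a\in D\}$ with $D\ne\{1,2,3\}$.

The {\it local process retaining the walls in $D$} lives on $\{x\in\Z^3:x_a\ge0,\,a\in D\}$ and uses the blocks $A_v^{D\cap D(x)}$. Observed on the linear span of $F_D$, it is a possibly defective Markov additive process, which we call its {\it trace}. For $\theta$ in that span, let $\Phi_D(\theta)$ be the matrix moment generating function of one step of the trace. Let $\psi_D(\theta)\le\infty$ be its spectral radius, and put
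\[
\Gamma_D=\{\theta:\psi_D(\theta)\le1\},\qquad h_D(v)=\max_{\theta\in\Gamma_D}\theta\cdot v .
\]
We write $\chi,\Gamma$ for the orthant, $\psi_a,\Gamma_a$ for the wall $F_a$, and $\psi_{(i)},\Gamma_{(i)}$ for axis $i$. Put $s_i^+=\max\Gamma_{(i)}$, and let $\pi_a$ be the projection that deletes coordinate $a$.

\begin{lemma}\label{le:convex}
Each $\Gamma_D$ is compact and convex, contains $0$, and has a nonempty interior on which $\psi_D<1$. If $D\subset D'$, then $h_{D'}\le h_D$ on the span of $F_{D'}$. The sets $\Gamma$ and $\Gamma_a\subset\pi_a\Gamma$ are strictly convex and have no corners.
\end{lemma}

This is proved in Appendix \ref{app:LD}.

Near an axis we use the following notation, written for axis $1$. For $j=2,3$, the {\it $j$-side} is the wall spanned by $e_1$ and $e_j$. For $s\in\Gamma_{(1)}$, define the slices
\[
\Sigma=\{(\theta_2,\theta_3):(s,\theta_2,\theta_3)\in\Gamma\},\quad I_2=\{\theta_2:(s,\theta_2)\in\Gamma_3\},\quad I_3=\{\theta_3:(s,\theta_3)\in\Gamma_2\},
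\]
and write $I_j=[l_j,u_j]$. A pair $\vartheta=(\vartheta_2,\vartheta_3)$ {\it damps $2\to3$} if some interior point $\theta$ of $\Sigma$ has $\theta_2<\vartheta_2$ and $\theta_3>\vartheta_3$. Damping $3\to2$ is defined symmetrically.

\subsection{Optimal paths}

A {\it route} is a finite polygon in $\R_+^3$. A segment with displacement $v$ costs $h_D(v)$, where $F_D$ is the smallest face containing it. Let $d(x,y)$ be the infimum of the costs of routes from $x$ to $y$, and put $V(x)=d(0,x)$ and $\tau_i=V(e_i)$. An {\it optimal path} to $x$ is a curve from $0$ to $x$ such that $V(z)=V(y)+d(y,z)$ whenever $y$ precedes $z$ on it. Initial parts and dilations of optimal paths are optimal.

The {\it momentum} of a segment is the maximizer $\theta$ in the definition of its cost. A segment in the open orthant is a {\it flight}. A segment in the open wall $F_a$ is {\it pinned} if $\theta$ is interior to $\pi_a\Gamma$, in which case $\psi_a(\theta)=1$. Otherwise it is {\it grazing}, and we take as its momentum the unique point of $\Gamma$ above $\theta$. Flights and grazing segments are called {\it free}.

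An outward segment on axis $1$ is classified by the slices at $s=s_1^+$.
\begin{itemize}
\item[A0:] $I_2$ and $I_3$ have positive length.
\item[A1:] $\Sigma$ is not a point, but some $I_j$ is. The momentum is taken to be $(s,u_j)$.
\item[A2:] $\Sigma$ is a point. The momentum is taken to be the corresponding point of $\Gamma$, and $\beta\in(0,\pi)$ is defined by $\cos\beta=-\partial_2\partial_3\chi/(\partial_2^2\chi\,\partial_3^2\chi)^{1/2}$ at that point.
\end{itemize}
A segment {\it retains} the walls that contain it. We also attach to it a {\it host} face and a number $\sigma$:
\begin{center}
\begin{tabular}{l|cccccc}
segment & flight & pinned & grazing & A0 & A1 & A2\\ \hline
host & orthant & its wall & orthant & its axis & $j$-side & orthant\\
$\sigma$ & $1$ & $1/2$ & $2$ & $0$ & $3/2$ & $1+\pi/\beta$
\end{tabular}
\end{center}

A {\it leg} is a maximal part of an optimal path that avoids the axes, except at its two ends. With $\{i,j,k\}=\{1,2,3\}$, we name six kinds of legs ending on axis $k$. In the list, a wall stands for a segment in that wall.
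\begin{center}
\begin{tabular}{ll|ll}
\multicolumn{2}{l|}{from the origin} & \multicolumn{2}{l}{from axis $i$}\\ \hline
O1 & $F_k$, flight & T1 & $F_j$\\
O2 & $F_k$, flight, $F_i$ & T2 & $F_k$, flight\\
O3 & $F_i$, flight, $F_k$, flight & T3 & flight, $F_i$
\end{tabular}
\end{center}

\begin{proposition}\label{pr:shape}
An optimal path $\gamma$ to $e_k$ exists. If it is unique, it has one of two forms.
\begin{itemize}
\item[(i)] It is {\rm finite}: an axis segment or a leg O1--O3, followed by at most two legs T1--T3.
\item[(ii)] It is a {\rm spiral}: for some $q\in(0,1)$, it consists of $q\gamma$ followed by three legs T1--T3 that visit the axes cyclically.
\end{itemize}
\end{proposition}

\subsection{Main results}

\begin{definition}\label{def:reg}
The direction $e_k$ is {\rm regular} if the following hold.
\begin{itemize}
\item[(R1)] The optimal path $\gamma$ to $e_k$ is unique.
\item[(R2)] At the momentum of a grazing or A2 segment of $\gamma$, $\psi_a<1$ for each retained wall $F_a$. For an A1 or A2 segment on axis $i$, $\psi_{(i)}(s_i^+)<1$. For an A1 segment, only one of the two intervals is a point.
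\item[(R3)] Consider a nonzero vertex of $\gamma$ on an axis, say axis $1$. The end point counts as a vertex unless it ends an A2 segment. For the slices at $s=\tau_1$, some $\vartheta$ damps both $2\to3$ and $3\to2$ and satisfies the following for $j=2,3$.
\begin{itemize}
\item[(a)] If the $j$-side is the host of the incoming or the outgoing segment, then $\vartheta_j=\theta_j$, where $\theta$ is the momentum of that segment. Otherwise $l_j<\vartheta_j<u_j$.
\item[(b)] If the incoming (resp.\ outgoing) segment is free, has momentum $\theta$ and does not lie in the $j$-side, then $\vartheta_j<\theta_j$ (resp.\ $\vartheta_j>\theta_j$).
\end{itemize}
\item[(R4)] Suppose that $\gamma$ is finite and that its first segment has momentum $\theta$. If $x$ lies in the host of this segment and $V(x)\le\theta\cdot x$, then every optimal path to $x$ lies on the ray spanned by the segment.
\end{itemize}
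\end{definition}

Regularity does not involve the jumps from the origin. It excludes coincidences of the kind that produce the boundary cases in Theorem 2.1 of \cite{OK}.

\begin{theorem}\label{th:main}
Let $e_k$ be regular and put $r=e^{\tau_k}>1$. Then the following hold with a positive vector $\bc$.
\begin{itemize}
\item[(i)] If $\gamma$ is finite, it has $g\le1$ grazing segments, and $\bnu_{ne_k}\sim n^{\alpha}r^{-n}\bc$, where
\[
\alpha=-\tfrac32\,g+\begin{cases}0,&\mbox{$\gamma$ begins with A0, O2 or O3},\\ -\frac12,&\mbox{$\gamma$ begins with O1},\\ -\frac32,&\mbox{$\gamma$ begins with A1},\\ -1-\pi/\beta,&\mbox{$\gamma$ begins with A2}.\end{cases}
\]
In the cases O1 and A2, $g=0$. Thus $\alpha\in\{0,-\frac12,-\frac32,-3,-1-\frac\pi\beta\}$.
\item[(ii)] If $\gamma$ is a spiral, there are $\alpha\in\R$, $\delta>0$ and a positive continuous function $\Psi$ of period $\log(1/q)$ such that
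\[
\bnu_{ne_k}=n^\alpha r^{-n}\bigl(\Psi(\log n)\,\bc+O(n^{-\delta})\bigr).
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:generic}
Suppose that $s_0\ge100$ or $L\ge40$. For Lebesgue almost every choice of the blocks satisfying Assumption \ref{as:basic}, all three coordinate directions are regular.
\end{theorem}

\begin{theorem}\label{th:osc}
For every $s_0$ and $L$, case (ii) of Theorem \ref{th:main} occurs on a nonempty open set of blocks. Whenever it occurs and $M$ is large enough, $\Psi$ is not constant for almost every law of jumps from the origin bounded by $M$.
\end{theorem}

\begin{remark}
Theorem \ref{th:main} holds for all $s_0$ and $L$. The bounds in Theorem \ref{th:generic} only supply enough free parameters for a transversality argument. We have not proved genericity when both $s_0$ and $L$ are small, and we do not treat irregular directions.
\end{remark}

\section{Optimal paths}\label{sec:paths}

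\subsection{Logarithmic estimates and legs}

The next lemma is a large deviation estimate of the type in \cite{DE,IR}. Since we need it with phases, a proof is given in Appendix \ref{app:LD}.

\begin{lemma}\label{le:LD}
A route from $x$ to $y$ has length at most $C(\mbox{\rm cost}+|x-y|)$, and $V(x)\ge c|x|$. Between close points of an open face $F_D$, $d(x,y)=h_D(y-x)$. For every $\eps>0$,
\[
G(x,y)\le C_\eps e^{-d(x,y)+\eps|x-y|},\qquad \bnu_y\le C_\eps e^{-V(y)+\eps|y|}.
\]
\end{lemma}

The function $d$ is Lipschitz and homogeneous. By the length bound and the Arzel\`a--Ascoli theorem, optimal paths exist. For the same reason, if $V(y)+d(y,z)+d(z,x)=V(x)$, then $y$ and $z$ lie in this order on an optimal path to $x$. Note also that $0<\tau_i\le s_i^+$, and that the segment $[0,e_i]$ is optimal exactly when $\tau_i=s_i^+$.

\begin{lemma}\label{le:leg}
A leg consists of flights and wall segments in alternation, which can accumulate only at its ends. Its momenta have the following properties.
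\begin{itemize}
\item[(i)] At a vertex in an open wall $F_a$, the components parallel to $F_a$ agree on the two sides, and the wall segment is pinned. The component $\theta_a$ increases strictly from the flight before that segment to the flight after it.
\item[(ii)] A segment that starts or ends at a nonzero point of axis $i$ has $\theta_i=\tau_i$.
\item[(iii)] At each point $x\ne0$ of a segment, $\theta\cdot x=V(x)$. In particular $\theta\ne0$, and the segment has positive cost.
\end{itemize}
Moreover, two segments of legs that meet on an axis are not both free and do not lie in the same wall.
\end{lemma}

\begin{proof}
Nearly optimal routes between close points are short. By Lemma \ref{le:convex}, $h_\emptyset$ and $h_a$ are differentiable off the origin, and their triangle inequalities are strict for vectors of different directions. Hence an optimal path is straight in the open orthant, is straight between close points of an open wall, and cannot touch an open wall at an isolated point. The same shortcut gives the last assertion.

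Moving a vertex within its wall or along its axis gives the equalities in (i) and (ii). The direction of a flight is that of $\nabla\chi(\theta)$. So a flight towards $F_a$ and a flight away from it use, respectively, the smaller and the larger of two distinct roots $\theta_a$ of $\chi=1$. This completes (i). For (iii), take $y$ before $x$ on the segment and differentiate $\lambda V(x)\le V(y)+h_D(\lambda x-y)$ at $\lambda=1$, where equality holds. The cost is positive because $0\in\Gamma_D$ is not the unique maximizer $\theta$.
\end{proof}

A {\it sliding} of a polygonal part of a leg moves its inner vertices within their walls so that every segment keeps its direction. The last point stays fixed. If the first point is a nonzero point of an axis, it may move along that axis, the earlier path being dilated accordingly. We put $\iota=1$ in this case, and $\iota=0$ if the first point is fixed. By Lemma \ref{le:leg} the changes of cost telescope to zero, so a sliding produces another optimal path.

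With $w$ wall segments and $f$ flights, a sliding has $2(w+f-1)+\iota$ unknowns subject to $w+2f$ linear equations. Therefore
\begin{equation}\label{eq:slide}
\mbox{a nontrivial sliding exists whenever } w+\iota\ge3 .
\end{equation}
A leg with $w+\iota\le2$ is called {\it elementary}.

\subsection{Loops around an axis}

\begin{lemma}\label{le:loop}
Let $s\in\Gamma_{(1)}$.
\begin{itemize}
\item[(i)] If $I_2$ and $I_3$ have positive length, then $(u_2,l_3)$ damps $2\to3$ and $(l_2,u_3)$ damps $3\to2$.
\item[(ii)] Let $b_j\le a_j$ be points of $I_j$. If $(a_2,b_3)$ damps $2\to3$ and $(b_2,a_3)$ damps $3\to2$, then some point in the relative interior of the segment joining them damps both.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $(u_2,l_3)$ does not damp $2\to3$. Then the top point of $\Sigma$ has $\theta_2>u_2$. Hence the upper boundary point $\theta$ of $\Sigma$ with $\theta_2=u_2$ has $\theta_3\le l_3$, and its outer normal $v$ has $v_2<0<v_3$. It follows that $u_2$ and $l_3$ are interior to the projections of $\Sigma$. Thus $\psi_3(s,u_2)=\psi_2(s,l_3)=1$, with $\partial_2\psi_3>0>\partial_3\psi_2$ there.

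Weight the paths of the local process of axis $1$ by $e^{s\Delta x_1}$, and consider three changes of measure. Tilted by $(s,u_2)$, the half-space trace on the $2$-side drifts away from the axis. So the paths from the axis to distance $m$ on the $2$-side that avoid the $3$-side weigh at least $ce^{-u_2m}$. Tilted by $(s,\theta)$, the free process started there reaches the $3$-side before returning with probability at least $c$. Tilted by $(s,l_3)$, the trace on the $3$-side drifts towards the axis. So from distance $m'$ on that side, the paths that next meet the $2$-side on the axis weigh at least $ce^{l_3m'}\ge ce^{\theta_3m'}$.

Concatenating, we find that the excursions from the axis that last leave the $2$-side at distance $m$ weigh at least $c$, for each large $m$. Hence $\Phi_{(1)}(s)=\infty$, a contradiction. The other claim is symmetric.

(ii) If $\vartheta_2$ is interior to the projection of $\Sigma$, compare $\vartheta$ with an interior point of $\Sigma$ on the same vertical line. This shows that $\vartheta$ damps at least one direction. Both damping conditions are open, and the segment is connected.
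\end{proof}

A {\it loop} around axis $1$ is a triple of matching momenta with $\theta_1=\tau_1$: a pinned one directed away from the axis on one side, a flight to the other side, and a pinned one directed towards the axis. A loop starting on the $2$-side puts $(u_2,l_3)$ on $\partial\Sigma$ with a normal $v_2<0<v_3$. This contradicts Lemma \ref{le:loop}(i). Hence {\it there are no loops}.

\subsection{The shape of an optimal path}

\begin{lemma}\label{le:list}
Every elementary leg is of one of the six listed kinds. Elementary legs cannot lead both from axis $i$ to axis $k$ and from axis $k$ to axis $i$.
\end{lemma}

\begin{proof}
A flight cannot join two points of one wall. So a leg from the origin begins in a wall, a flight from axis $i$ lands on $F_i$, and a flight to axis $k$ starts from $F_k$. This leaves two unlisted possibilities. The first is flight, $F_i$, flight, from axis $i$ to itself. It contradicts (i) and (ii) of Lemma \ref{le:leg}. The second is wall, flight, wall, from the origin to the common axis of the two walls. It is a loop.

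Now suppose that there are legs in both directions. All their momenta have $\theta_i=\tau_i$ and $\theta_k=\tau_k$ where these components are defined. A flight or T1 segment has $v_i<0<v_k$ in one leg and the opposite signs in the other. Two legs of the same kind would give one momentum both sign patterns. Legs T2 and T3 would make two free segments meet. A leg T1 together with T2 or T3 is a loop.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:shape}]
Uniqueness forbids slidings. By \eqref{eq:slide}, no leg contains three wall segments, and then every leg is elementary. The initial parts of $\gamma$ and their dilations are also unique optimal paths. So $\gamma$ reaches a given axis in only one way up to dilation, either along that axis from the origin or by one particular leg. Tracing $\gamma$ backwards, we reach the origin in at most three steps or enter a cycle. By Lemma \ref{le:list}, the cycle has three legs. Its cost is positive, so $q<1$.
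\end{proof}

\begin{lemma}\label{le:graze}
Let $e_k$ be regular. A finite $\gamma$ has at most one grazing segment, and none if it begins with O1 or A2. A spiral has none.
\end{lemma}

\begin{proof}
A grazing segment is a whole T1 leg, and free segments do not meet. This gives the first claim. No leg follows an A2 segment, because the only available momentum is directed along the axis.

The dilations of a T1 leg cover its open wall. By uniqueness, no other segment of $\gamma$ meets that open wall, apart from these dilations. Now an O1 leg to axis $1$ ends with a flight. So a later grazing leg would join axes $2$ and $3$ and lie in $F_1$, the wall in which the O1 leg begins. This is impossible.

Suppose that a spiral grazes $F_3$ from axis $1$ to axis $2$ with momentum $\theta$. During the rest of the turn $x_3>0$, so the third component of the momentum equals $\tau_3$ there. Both neighbouring segments are pinned. Then (R3) gives $\tau_3>\theta_3$ at axis $1$ and $\tau_3<\theta_3$ at axis $2$, a contradiction.
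\end{proof}

\section{Stages and junctions}\label{sec:kernels}

In this section $e_k$ is regular. The {\it $\theta$-weight} of a path is its probability times $e^{\theta\cdot\Delta}$, where $\Delta$ is its displacement. A family of paths is {\it light} if, for some $c>0$, its total weight from each starting point stays uniformly bounded when every step is multiplied by $e^c$.

If $\theta$ is interior to $\Gamma$, all paths of the free process are light. This has two consequences. First, the excursions from $F_a$ are light for $\theta$ interior to $\pi_a\Gamma$. Second, if $\vartheta$ damps $2\to3$, the free paths from $x$ on the $2$-side to $y$ on the $3$-side are light for $(s,\vartheta)$, and remain so after multiplication by $e^{c(x_2+y_3)}$.

\subsection{The local process of an axis}

\begin{lemma}\label{le:finite}
Let $N$ be a nonnegative matrix with bounded row sums such that $\sum_mN^m$ has finite entries. Suppose that there are a finite set $E$ and a function $c\le f\le C$ with $\sum_{y\notin E}N(x,y)f(y)\le(1-c)f(x)$ for $x\notin E$. Then $\sum_mN^m$ has bounded row sums.
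\end{lemma}

\begin{proof}
Split each path at its first and last visits to $E$.
\end{proof}

\begin{lemma}\label{le:wedge}
Let $s\in\Gamma_{(1)}$, and let $\vartheta$ be interior to $I_2\times I_3$ and damp both directions. In the local process of axis $1$, the paths between wall points that avoid the axis in between are light for $(s,\vartheta)$. If $\psi_{(1)}(s)<1$, all paths between wall points are light.
\end{lemma}

\begin{proof}
Let $N$ be the weighted kernel of one excursion between wall points, modulo translation along the axis. These excursions are light. Those from one side to itself are dominated by the half-space trace, whose matrix has spectral radius less than one. Those to the other side have exponentially small weight far from the axis.

Apply Lemma \ref{le:finite}, with $f$ given by the two Perron vectors and, for the first claim, with the axis removed. The entries of $\sum N^m$ are finite because $\Phi_{(1)}(s)<\infty$, respectively $\psi_{(1)}(s)<1$. The resulting bound on $(I-N)^{-1}$ survives a small perturbation of $N$ in norm, which gives lightness.
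\end{proof}

In case A0, Lemma \ref{le:loop} provides such a $\vartheta$ at $s=s_1^+$. Hence the excursions from the axis are light, $\psi_{(1)}$ is analytic near $s_1^+$ (also as a function of the blocks), and $\psi_{(1)}(s_1^+)=1$.

\subsection{Stages}

Let $[X,X']$ be a segment of $\gamma$ with momentum $\theta$. Let $z$ and $z'$ be lattice points within $\eps n$ of $nX$ and $nX'$, in the smallest face containing $X$ and $X'$ respectively; if $X=0$, take $z=0$. Here $\eps$ is small. Let $x=z+\xi$ and $x'=z'+\xi'$ lie on the host and off the walls that are not retained.

A {\it stage path} is a path from $x$ to $x'$ that meets only retained walls. Let $H(x,x')$ be the total $\theta$-weight of such paths. Let $\eta$ be the component of $(z'-z)/\sqrt n$ orthogonal to $X'-X$.

\begin{lemma}\label{le:stage}
We always have $H(x,x')\le C(1+|x-x'|)$. For $|\xi|,|\xi'|\le n^{1/4}$ and every $N$,
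\begin{equation}\label{eq:stagebound}
H(x,x')\le C_N\,n^{-\sigma}(1+|\xi|+|\xi'|)^{C_N}(1+|\eta|)^{-N}.
\end{equation}
There are positive column and row vectors $a(\xi)$, $b(\xi')$ and a positive definite quadratic form $\mathcal{Q}$ such that
\begin{equation}\label{eq:stage}
H(x,x')=n^{-\sigma}\bigl(a(\xi)\,b(\xi')\,e^{-\mathcal{Q}(\eta)}+o(1)\bigr)
\end{equation}
for fixed $\xi,\xi'$, uniformly in $|z-nX|,|z'-nX'|\le n^{2/3}$. For flights and pinned segments, the error is $O(n^{-1/4})$ uniformly in $|\xi|,|\xi'|\le n^{1/4}$, and $(1+|\eta|)^{-N}$ can be replaced with $e^{-c|\eta|^2}$.
\end{lemma}

\begin{proof}
Let $W$ be the $\theta$-weighted trace on the host of the local process with the retained walls. Its steps are light. This has been noted for pinned and A0 segments, and it is trivial when the host is the orthant.

In case A1, the momentum is interior to the projection of $\Gamma$, since $\Gamma_a$ has no corners. A step that meets the other wall consists of two flights and a half-space path along that wall. By (R3), the flights are damped and the half-space path is light.

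We first estimate $\sum_tW^t$. For flights, pinned segments and A0, conjugation by the Perron vector makes $W$ stochastic, with drift in the direction $X'-X$. It is aperiodic and has exponential moments. By the local limit theorem for finite Markov additive processes (see \cite{KS}), its $t$-step law in dimension $e$ is $t^{-e/2}$ times a Gaussian factor, up to a uniform error $O(t^{-(e+1)/2})$. Summation over $t$, as in Ney and Spitzer \cite{NS}, gives \eqref{eq:stage} for $\sum W^t$, with $\sigma=(e-1)/2$ and the stated error. Varying $\theta$ along $\partial\Gamma_D$ gives the Gaussian bound.

In the other three cases, Lemma \ref{le:cone} applies, and summation over $t$ gives the tabulated $\sigma$. We check hypothesis \eqref{eq:sub} of that lemma for rows; columns are treated by reversing the paths.
\begin{itemize}
\item {\it Grazing.} The cone is a half-line and $Q$ is the tilted free process. The hypothesis follows from $\psi_a<1$.
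\item {\it A2.} The cone is a quadrant and $Q$ is again the tilted free process. Far from the axis, an excursion from one wall reaches the other first with small probability. So (R2) lets us apply Lemma \ref{le:finite} to the trace on the two walls.
\item {\it A1.} The cone is a half-line and $Q$ is the tilted half-space trace. The kernel $N$ of Appendix \ref{app:cone} puts mass $O(e^{-cR})$ beyond distance $R$ from the axis. So Lemma \ref{le:finite} applies to it, by (R2).
\end{itemize}

It remains to impose avoidance of the other walls. The drift points away from those through $X$ and towards those through $X'$. Let $Y$ be the weight of a path stopped at the first step that meets one of the former. Let $Y'$ be the corresponding kernel for the last step that meets one of the latter. By the moment bound \eqref{eq:mom} and lightness of the steps, $Y$ and $Y'$ have tails smaller than any power, and
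\[
H=(I-Y)\Bigl(\sum_tW^t\Bigr)(I-Y')+O(n^{-N}).
\]
The error accounts for paths that stray by order $n$ from the segment or backtrack by that much. In the stochastic cases these tails and errors are exponentially small. So the estimates pass to $H$. The mass of $Y$ and $Y'$ tends to zero far from the walls in question. Hence $a$ and $b$ are positive there, and then everywhere, by positivity of the blocks.
\end{proof}

\subsection{Junctions}\label{sec:junction}

Consider a path of the process that follows $n\gamma$ closely. For each segment we define a stage, as follows.
\begin{itemize}
\item It begins at the first visit to the host after the last visit, near the initial vertex, to a wall that is not retained.
\item It ends at the last visit to the host before the first visit, near the final vertex, to a wall that is not retained.
\end{itemize}
If no such wall is visited, we use the first, respectively the last, visit to the host.

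What remains near each vertex is a {\it junction piece}. Whether a piece is compatible with these rules depends on the piece alone. If it runs from $x'$ to $x$, we weight its probability by $\exp(\theta^{\rm out}\cdot x-\theta^{\rm in}\cdot x')$, using the two adjacent momenta. At the end point we put $\theta^{\rm out}=\tau_ke_k$. By Lemma \ref{le:leg}, this weight is invariant under translation along the smallest face containing the vertex.

\begin{lemma}\label{le:junction}
At each vertex, the total weight of the junction pieces, modulo these translations, is positive and finite. It remains finite when each piece is multiplied by $e^{cR}$, where $R$ is its duration plus its distance from that face (or from the origin, at the first vertex).
\end{lemma}

\begin{proof}
At a vertex in an open wall, the piece is a single step.

Consider a vertex on axis $1$, and take $\vartheta$ from (R3). Move it slightly into the interior of $I_2\times I_3$. The part of the piece between its first and last wall visits is then light, by Lemma \ref{le:wedge}. Indeed, if the incoming segment is not on the axis, then $\tau_1<s_1^+$ by (R1), so $\psi_{(1)}(\tau_1)<1$. After A0, the piece avoids the axis. After A1, it avoids the host, and the half-space bound for the other wall replaces Lemma \ref{le:wedge}.

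It remains to control the two ends, which are symmetric. If the incoming segment is free, the first wall point $y$ carries the factor $e^{(\vartheta_j-\theta_j^{\rm in})y_j}$, which decays exponentially by (R3)(b). If it is hosted by a wall, there are two possibilities. Either the piece begins with a flight to the other wall, and this flight is damped. Or the piece meets no wall again. Then the outgoing segment is free, and (R3)(b) gives the decay.

At the origin, the piece runs to a last point $y$ on a wall that is not retained, and then to a first point $x$ on the host. By Lemma \ref{le:LD}, its weight is at most
\[
\exp\bigl(\theta\cdot x-V(y)-d(y,x)+o(|x|+|y|)\bigr).
\]
By (R4) and compactness, this is $O(e^{-c(|x|+|y|)})$ for $|y|\ge\eps|x|$. For $|y|<\eps|x|$, the second part can be completed to one step of $W$ at the price $e^{C|y|}$. Since these steps are light, the weight again decays exponentially if $\eps$ is small. Long durations are controlled by \eqref{eq:time}.
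\end{proof}

\section{Asymptotics}\label{sec:asym}

\subsection{Finite optimal paths}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
The vector $\bnu_{ne_k}$ is $\bnu_0$ times the total probability of the paths from $0$ to $ne_k$ that do not return to $0$. Apply Lemma \ref{le:LD} to the paths through two given points. By (R1), those that fail to follow $n\gamma$ within distance $\eps n$, in the correct order, contribute $O(r^{-n}e^{-cn})$.

The same holds for the paths that avoid the host along a stretch of length $\eps'n$ of some segment, when $\eps\ll\eps'$, because the steps of $W$ are light. The remaining paths can be cut as in Section \ref{sec:junction}, with all cuts within $O(\eps'n)$ of the vertices. Conversely, stage paths and junction pieces that stay near their segments and vertices concatenate to a path with exactly those cuts.

The exponential factors telescope to $r^n$. Hence, for every $N$,
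\begin{equation}\label{eq:product}
r^n\bnu_{ne_k}=\bnu_0\sum J_0H_1J_1\cdots H_mJ_m+O(n^{-N}),
\end{equation}
where the $H_l$ are the stage kernels and the $J_l$ are the junction weights. The sum runs over the positions $z_l$ of the inner vertices in their faces, and over the offsets $\xi$ of the cuts.

Write $z_l=nX_l+\sqrt n\,y_l$. The linear map $(y_l)\mapsto(\eta_l)$ is injective, since a vector in its kernel would deform $\gamma$ into another optimal path. So $\sum_l\mathcal{Q}_l(\eta_l)$ is positive definite in $(y_l)$. By Lemmas \ref{le:stage} and \ref{le:junction} and dominated convergence, \eqref{eq:product} is a Riemann sum for a positive finite Gaussian integral, multiplied by $n^\alpha$, where
\[
\alpha=\tfrac12\,\#\{\mbox{inner vertices on axes}\}+\#\{\mbox{vertices in open walls}\}-\sum_l\sigma_l .
\]
The legs O1, O2 and O3 contribute $-\frac12$, $0$ and $0$. A leg T1--T3, together with its initial vertex, contributes $0$, except that a grazing one contributes $-\frac32$. Lemma \ref{le:graze} completes the proof.
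\end{proof}

\subsection{Spirals}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Number the axes modulo $3$ so that the legs lead from $q_ie_i$ to $e_{i+1}$, up to dilation. Then $q=q_1q_2q_3$. By Lemma \ref{le:graze}, each leg has one pinned segment and at most one flight. Below, $\delta>0$ may decrease from line to line.

\smallskip
{\it Step 1: a recursion.} Fix a small $\eps$. Consider paths from the origin to $me_i+\xi$, where $\xi\perp e_i$. Such a path {\it ends well} if it finishes with the stages and junctions of the leg into axis $i$, including the junction on that axis, each within $\eps m$ of its place. Let $\mu_i(m)$ be the weight of these paths for the outgoing momentum, as a function of $\xi$ and the phase. We use the norm $\|f\|=\sup|f|/f_0$, where $f_0(\xi)=e^{-c|\xi|}$ with $c$ small.

Let $K_i(m,n)$ be the operator that appends the next leg with its final junction. We claim that
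\begin{equation}\label{eq:rec}
\mu_{i+1}(n)=\sum_m\mu_i(m)K_i(m,n)+\rho_i(n),\qquad 0\le\rho_i(n)\le Ce^{-cn}f_0 .
\end{equation}
The sum counts distinct paths, so $\rho_i\ge0$. To bound $\rho_i$, split a path at a wall point $y$ near the middle of its last pinned stage. The dilations of this segment cover an open sector of the wall. Hence $y$ lies on a dilation of $\gamma$, and $V(y)=\theta\cdot y$. So the part before $y$ has weight $e^{o(n)}$, and exponentially small weight unless it follows that dilation closely. The part after $y$ has weight at most $n^Cf_0$, with an exponentially small factor unless the dilation is close to the one through $ne_{i+1}$. If both are close, the path is counted in the sum. This proves \eqref{eq:rec}.

Apply Lemmas \ref{le:stage} and \ref{le:junction}, summing over the wall vertex in the cases T2 and T3. We obtain
\begin{equation}\label{eq:rankone}
fK_i(m,n)=p_{i,n}(m)\,\langle f,a_i\rangle\,b_{i+1}+fR_i(m,n),\qquad\sum_m\|R_i(m,n)\|=O(n^{-\delta}).
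\end{equation}
Here $a_i>0$ is bounded, and $b_{i+1}\ge0$ is nonzero with finite norm. The function $p_{i,n}$ is the normal density with mean $q_in$ and variance $\varsigma_i^2n$, which is nondegenerate because there is no sliding. The terms with $|m-q_in|>n^{2/3}$ have total norm $O(n^{-N})$ for every $N$.

Put $\kappa_i=\langle b_i,a_i\rangle>0$, and define $\alpha$ by
\[
\kappa_1\kappa_2\kappa_3\,q^\alpha=1 .
\]
Multiplying $a_i$ and dividing $b_{i+1}$ by suitable constants, we may assume that $\kappa_iq_i^\alpha=1$ for each $i$.

\smallskip
{\it Step 2: two-sided bounds.} By \eqref{eq:rec}, $\|\mu_i(n)\|\le n^C$. So we may restrict the sum to the window $|m-q_in|\le n^{2/3}$, at the cost of $O(n^{-N})$. Suppose that $\mu_i(m)\le Am^\alpha(b_i+\zeta f_0)$ on this window, with $\zeta\le C$. Since $K_i\ge0$, \eqref{eq:rankone} gives
\begin{equation}\label{eq:compare}
\mu_{i+1}(n)\le A(1+C\zeta)\,n^\alpha\bigl(b_{i+1}+Cn^{-\delta}f_0\bigr)+O(n^{-N})f_0 .
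\end{equation}
The scales grow geometrically, so the errors are summable, and $\|\mu_i(n)\|=O(n^\alpha)$.

The same implication holds for lower bounds, with the signs of the errors reversed and without the last term. To start it, choose a state $\xi_0$ at which $b_i$ is positive. Then $\mu_i(m)$ has a positive lower bound at $\xi_0$ on any finite range of large $m$, and one application of \eqref{eq:rankone} gives a lower bound of the required form. Hence
\[
w_i(n)=\langle\mu_i(n),a_i\rangle/(\kappa_in^\alpha)
\]
lies between two positive constants for large $n$.

\smallskip
{\it Step 3: convergence.} Extend $w_i$ to a bounded step function on $\R$. With $Z$ standard normal, \eqref{eq:rec} and \eqref{eq:rankone} give
\begin{equation}\label{eq:gauss}
w_{i+1}(y)=\mathbb{E}\,w_i\bigl(q_iy+\varsigma_i\sqrt y\,Z\bigr)+O(y^{-\delta}).
\end{equation}
Let $|y'/y-1|\le t$ with $t$ small. Comparing the two normal laws in total variation, we get $|w_i(y)-w_i(y')|\le C(t\sqrt y+y^{-\delta})$.

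If $y>1/t$, first iterate \eqref{eq:gauss} for $y$ and $y'$ with the same normal variables, until the scale is of order $1/t$. A step at scale $x$ multiplies the relative distance by $1+O(x^{-1/3})$, outside an event of probability $O(x^{-\delta})$. So the relative distance stays $O(t)$, and the accumulated error is $O(t^\delta)$. In all cases
\[
|w_i(y)-w_i(y')|\le C(t+1/y)^\delta .
\]
Inserting this in \eqref{eq:gauss} yields $w_{i+1}(y)=w_i(q_iy)+O(y^{-\delta})$. Therefore the limit $\Psi_i(\log y)=\lim_{l}w_i(q^{-l}y)$ exists. It is positive, continuous and periodic, and $w_i(y)=\Psi_i(\log y)+O(y^{-\delta})$.

Finally, $r^n\bnu_{ne_k}$ satisfies \eqref{eq:rec} and \eqref{eq:rankone} with the terminal junction in place of the junction on axis $k$. This replaces $b_k$ with a positive vector $\bc$ and proves the formula with $\Psi=\Psi_k$.
\end{proof}

\subsection{The oscillation}

\begin{proof}[Proof of Theorem \ref{th:osc}]
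Consider the following limiting model, with independent uniform phases. In the open orthant it jumps by $-(1,1,1)$. On axis $i$, and in the open wall spanned by $e_i$ and $e_{i+1}$, it jumps by $-e_i$ with probability $\frac23$ and by $e_{i+1}$ with probability $\frac13$.

At $\tau^0=(\log2)(1,1,1)$ we have $\chi=\frac18$. Each wall function $\frac23e^{-\theta_i}+\frac13e^{\theta_{i+1}}$ equals $1$ there and has gradient $(-\frac13,\frac23)$. At $\tau^0+\eps(e_{i+2}-e_{i+1})$, the one-step generating functions of all four faces containing axis $i$ are less than $1$.

Now take any positive blocks close to these. The sum of the coordinates has a uniformly negative drift off the origin, so Assumption \ref{as:basic} holds. By the implicit function theorem, there is $\tau$ near $\tau^0$ at which all three functions $\psi_a$ equal $1$. This point is interior to $\Gamma$, and $\tau_i$ is interior to $\Gamma_{(i)}$.

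Hence every segment $v$ costs at least $\tau\cdot v$, with equality only for wall segments in the direction $\nabla\psi_a(\tau)$. Going backwards from $e_k$, such segments form one spiral of pinned legs, with $q$ near $\frac18$. This gives (R1). Condition (R3) holds with $\vartheta$ taken from $\tau$, and (R2) and (R4) are vacuous.

\smallskip
Next, consider any regular spiral. For a state $x$ off the origin, apply Theorem \ref{th:main} to the process that always jumps from the origin to $x$. It shows that $G(x,ne_k)$ has the same form of asymptotics, with the same $\alpha$ and $\bc$ and some function $\Psi_x$. We claim that some $\Psi_x$ is not constant.

Put $\gamma^\infty=\bigcup_lq^{-l}\gamma$. By uniqueness, $\gamma^\infty$ and $q^{1/2}\gamma^\infty$ meet only at $0$. Let $R$ be large and $R\le|x|\le R+L$. For one of $\lambda\in\{1,q^{1/2}\}$, the point $x$ is at distance at least $cR$ from all the curves $\lambda'\gamma^\infty$ with $|\lambda'-\lambda|\le c$.

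Let $\mu^x_i$ be the part of $\mu_i$ due to paths through $x$. Choose $l$ so that $q^{-l}$ is of the order of a large constant times $R$. By Lemma \ref{le:LD} and the splitting used in Step 1, $\|\mu_k^x(n)\|=O(e^{-cR})$ for $|q^ln-\lambda|\le c/2$. At larger scales, $\mu^x_i$ satisfies \eqref{eq:rec} with a smaller error term. So \eqref{eq:compare} propagates the bound along the points $n\approx q^{-l'}\lambda$, $l'\ge l$.

The paths through $x$ contribute $\nu_xG(x,\cdot)/G(x,x)$ to $\bnu$, and $1\le G(x,x)\le C$. We obtain $\nu_x\Psi_x(\log\lambda)=O(R^{-3})$. On the other hand, every long path meets one of these $O(R^2)$ states, so $\sum_x\nu_x\Psi_x\ge\Psi\ge c$. For large $R$, the functions $\Psi_x$ cannot all be constant.

Choose $x$, $t$ and $t'$ with $\Psi_x(t)\ne\Psi_x(t')$, and let $M\ge|x|$. The function $\Psi$ is the sum of the functions $\Psi_y$, weighted by the stationary flow from the origin to $y$. So $\Psi(t)-\Psi(t')$ is a rational function of the jump law at the origin. It is nonzero when the law is concentrated at $x$, and hence almost everywhere.
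\end{proof}

\section{Genericity of regularity}\label{sec:generic}

This section proves Theorem \ref{th:generic}.

\subsection{Independence of the equations}

An {\it atom} is one of the following equations, together with a nonzero point at which it holds:
\[
\chi(\theta)=1;\qquad\psi_a(\theta)=1\ \mbox{ with $\theta$ interior to $\pi_a\Gamma$};\qquad\psi_{(i)}(s_i^+)=1\ \mbox{ in case A0}.
\]
Every segment of an optimal path has an atom at its momentum, and the gradient of this atom points along the segment.

A {\it condition} is an atom or an auxiliary equation attached to atoms. The auxiliary equations are $\partial_a\chi=0$, $\partial_b\psi_a=0$, and $\det(\nabla\psi_a,\pi_a\nabla\chi)=0$ for a wall atom and an atom above it. At most one of the last two kinds is attached to any wall atom.

A {\it coordinate} of a condition is a pair $(i,\theta_i)$ consisting of an index and the value of that component. We regard the gradient of a condition as a vector in the space with one basis vector $[i,t]$ for each pair $(i,t)$. Thus two conditions share a variable exactly when the numerical values agree.

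\begin{lemma}\label{le:indep}
For almost all blocks, any $20$ or fewer distinct conditions have linearly independent gradients. In particular, they have at least as many distinct coordinates as there are conditions.
\end{lemma}

\begin{proof}
There are finitely many patterns of shared coordinates. By Sard's theorem, it suffices to show that the blocks can vary the left-hand sides of the conditions independently. The wall blocks do not affect $\chi$, and the axis blocks affect neither $\chi$ nor $\psi_a$. So we may treat each face separately. On axis $i$, move some mass from the jump $0$ to the jump $e_i$.

For the orthant or a wall, put $z=e^\theta$. We may add to $\Phi_D$ a small matrix Laurent polynomial $B(z)$, made of admissible jumps parallel to the face, with $B(1)\bone=0$. It suffices to prescribe independently the first variations of $\psi_D$ and $\nabla\psi_D$ at $20$ distinct nonzero points.

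If $L\ge40$, take $B$ to be a scalar polynomial times the all-ones matrix. Degree $41$ is available in each variable, which suffices for Hermite interpolation at these points and at $z=1$.

Let $s_0\ge100$. Suppose first that the left Perron vectors at the points are independent, and that the right ones are independent together with $\bone$. Take $B=p(z)\,wv^*$ with $p$ affine. Here the column $w$ is annihilated by all the left vectors except the one at a chosen point, and the row $v^*$ annihilates $\bone$ and all the right vectors except the one at that point. Then the variation vanishes to second order at the other points, and $p$ prescribes it at the chosen one.

For almost all blocks, this independence holds at all tuples of points simultaneously. To see this, attach $\bone$ to the point $\theta=0$. Suppose that the right vector at $\theta'$ is a combination of independent right vectors, among them $\bone$, with a nonzero coefficient on the one at $\theta''$. Let $v^*$ extract this coefficient, and let the affine function $p$ vanish at $e^{\theta''}$ but not at $e^{\theta'}$. Then $B=p\,wv^*$ leaves the independent vectors unchanged and, as $w$ varies, moves the vector at $\theta'$ in an arbitrary direction. The left vectors are treated in the same way, with one direction lost to the constraint $B(1)\bone=0$.

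So a dependence has codimension at least $s_0-21$, which exceeds the at most $60$ coordinates of the points. For a wall, we fix the interior blocks in this argument. Then $\Phi_a$ is semialgebraic in $z$, hence piecewise smooth, and the argument covers boundary points of $\pi_a\Gamma$ as well.
\end{proof}

From now on the blocks satisfy Lemma \ref{le:indep}. All the families used below have at most $20$ members.

Three consecutive wall segments of a leg and the two flights between them would give five distinct atoms with four coordinates. So {\it every leg has at most two wall segments}. The same holds for the part of an optimal path after its last contact with the axes.

\subsection{Uniqueness of the optimal path}

A {\it piece into $k$} is a leg ending at $e_k$, or the segment $[0,e_k]$ if it is optimal. The latter counts as elementary.

Given a leg ending at $e_k$, consider all polygons ending at $e_k$ with the same directions, with lengths $\ge0$, and with vertices in the same closed faces. They form a compact polytope of final parts of optimal paths. At an extreme point, the last leg admits no sliding, so it is elementary by \eqref{eq:slide}. Hence each axis has an elementary piece.

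Select one elementary piece for each axis. Concatenating backwards gives an optimal path $\gamma$ to $e_k$, which by Lemma \ref{le:list} is finite or has a cycle of three legs. Let $\mathcal{F}$ consist of the atoms of its pieces, together with the auxiliary equations that fix the directions of A1, A2 and grazing segments and that close up an O1 leg. Put $c_i=(i,\tau_i)$.

Count the coordinates {\it formally}, identifying only those that must agree by Lemma \ref{le:leg}. Apart from $c_i$ at its initial axis, each piece brings as many formal coordinates as conditions:
\begin{center}
\begin{tabular}{ccccccccc}
A0&A1&A2&O1&O2&O3&T1 pinned&T1 grazing&T2, T3\\ \hline
1&2&3&3&3&4&1&2&2
\end{tabular}
\end{center}

\begin{lemma}\label{le:square}
The formal coordinates of $\mathcal{F}$ are distinct, and the gradients of $\mathcal{F}$ form a basis of their span.
\end{lemma}

\begin{proof}
By Lemma \ref{le:indep} and the table, it suffices to show that different pieces have different atoms.

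For finite $\gamma$, we use induction. Let a leg start on axis $i$. If one of its atoms has occurred earlier, then all coordinates of its first atom have occurred earlier, and by counting, so has the first atom itself. This atom contains $c_i$, and the components of its direction transverse to axis $i$ are nonnegative and not both zero. But the earlier atoms containing $c_i$ are those after the last contact with $F_i$. By inspection of the list, each of them has a negative transverse component or is directed along the axis. This is a contradiction.

In a cycle $1\to2\to3\to1$, the free segments have different sign patterns. The wall $F_3$ can carry a T1 leg from axis $1$, a T2 leg from axis $2$ and a T3 leg from axis $3$. Their directions have $v_1<0<v_2$, $v_1>0$ and $v_2<0$, respectively. If the last two shared an atom, both roots $\theta_3$ above it would equal $\tau_3$, which is impossible. The other walls are symmetric.
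\end{proof}

Along an optimal path, $\theta_a$ is constant during each excursion of $x_a$ from $0$. Write each segment as a positive multiple of the gradient of its atom, and sum. The completed excursions cancel, and for a path to $x$ with final momentum $\theta$ we obtain
\begin{equation}\label{eq:lift}
\sum_{\omega}T_\omega\nabla\omega=\sum_{i:\,x_i>0}x_i\,[i,\theta_i].
\end{equation}
Here $\omega$ runs over the atoms used, and $T_\omega>0$.

\begin{proof}[Proof of (R1)]
Replace the selected piece into $k$ with any other elementary one. By \eqref{eq:lift} and Lemma \ref{le:indep}, the two resulting paths have the same atoms and the same $T_\omega$.

These data determine the piece into $k$. Indeed, by Lemma \ref{le:square}, the pieces are the classes of atoms connected by sharing two coordinates. The order within a class is given by the directions of its flights. The piece into $k$ is the only one whose last atom contains $c_k$ and has no positive component transverse to axis $k$. Its segments are proportional to $T_\omega\nabla\omega$, and it runs from $F_k$ to $e_k$. So the elementary piece into $k$ is unique.

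Now take any leg ending at $e_k$. All extreme points of its polytope end with this piece. They do so in the same segments, because the segments of a leg have distinct momenta. By convexity the leg itself ends with this piece, and so equals it. Thus each axis has exactly one piece, and the optimal paths are unique.
\end{proof}

\subsection{The remaining conditions}

\begin{proof}[Proof of (R2)]
If both intervals were points in case A1, there would be four conditions with three coordinates.

In cases A1 and A2, the value $s=s_i^+$ is determined by the interior and wall blocks. With these fixed, $\psi_{(i)}(s)$ is infinite or is a nonconstant analytic function of the axis blocks. So it equals $1$ only on a null set.

Let $\theta$ be a grazing or A2 momentum. By Lemma \ref{le:square}, the coordinates of $\mathcal{F}$ are locally analytic functions of the blocks. Fix the interior blocks and these coordinates. By the proof of Lemma \ref{le:indep}, the remaining blocks range over an analytic manifold on which $\psi_a(\pi_a\theta)$ is analytic with nonzero differential. By Fubini's theorem, $\psi_a(\pi_a\theta)=1$ only on a null set.
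\end{proof}

\begin{proof}[Proof of (R3)]
Consider a vertex on axis $1$. Put $a_j=\min(u_j,\theta_j^{\rm in})$ if the incoming segment is hosted by the $j$-side, or is free and does not lie in it. Otherwise put $a_j=u_j$. Define $b_j=\max(l_j,\theta_j^{\rm out})$ or $b_j=l_j$ in the same way.

Subtract $\tau_1\Delta x_1$ from all costs. A point of the $j$-side at a small distance $t$ from the axis can be reached at an extra cost $a_jt+o(t)$, by bending the incoming segment or by leaving the axis along the wall. Similarly, the path can be continued from that point at an extra cost $-b_jt+o(t)$. Optimality gives $b_j\le a_j$. Inserting a flight gives, in addition,
\[
a_2t-b_3t'+\max_{\theta\in\Sigma}(\theta_3t'-\theta_2t)\ge0\qquad(t,t'\ge0).
\]
By separation, $\Sigma$ meets the quadrant $\{\theta_2\le a_2,\ \theta_3\ge b_3\}$. By their definitions, $a_2$ is not the minimum of $\theta_2$ on $\Sigma$, and $b_3$ is not the maximum of $\theta_3$. So either $(a_2,b_3)$ damps $2\to3$, or it lies on $\partial\Sigma$ with a normal $v_2<0<v_3$.

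Adjoin to $\mathcal{F}$ the conditions that define the end points $l_j,u_j$. Each end point is given by one wall atom with one further coordinate, or by an atom $\chi=1$ and an auxiliary equation with two further coordinates. If the atom is already in $\mathcal{F}$, so is its auxiliary equation, by counting, and it is the atom of the incoming or outgoing segment. Otherwise the further coordinates are new, by Lemma \ref{le:indep}.

So the numbers $l_j,u_j,\theta_j^{\rm in},\theta_j^{\rm out}$ are distinct unless they are equal by definition. In particular, $b_j<a_j$ unless the $j$-side is a host.

Suppose that $(a_2,b_3)\in\partial\Sigma$ with $v_2<0<v_3$. This atom has no new coordinate, so it belongs to the enlarged family. By its signs, it is the flight of an incoming leg O2 or T3, or of an outgoing leg T2. In the first case $a_2=u_2$, and in the second $b_3=l_3$. Either equality identifies two distinct formal coordinates, which is impossible. Hence $(a_2,b_3)$ damps $2\to3$, and symmetrically $(b_2,a_3)$ damps $3\to2$. Lemma \ref{le:loop}(ii) now supplies $\vartheta$.
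\end{proof}

\begin{proof}[Proof of (R4)]
Let $v$ be the direction of the first segment, and let $F_D$ be its host. For $x\in F_D$ we have $V(x)+h_D(tv-x)\ge t\,\theta\cdot v$. Letting $t\to\infty$ gives $V(x)\ge\theta\cdot x$.

Suppose that equality holds. Then $x$ minimizes $V(y)-\theta\cdot y$ over the host. So the final momentum of any optimal path to $x$ agrees with $\theta$ in the positive coordinates of $x$. The right-hand side of \eqref{eq:lift} is therefore spanned by the conditions of the first piece of $\gamma$. By Lemma \ref{le:indep}, the path uses only atoms of that piece. This settles the cases A0--A2.

Otherwise the host is a wall $F_a$. The last flight of O1 or O3 is the only atom containing $c_k$, so by \eqref{eq:lift} it is not used. Suppose that the flight between the two walls of O2 or O3 is used. Then the path can return to $F_a$ only along the second wall, at the common axis. This creates a loop, so that flight is not used either. Finally, the direction of the second wall atom has $v_a\ne0$, since otherwise there would be one condition too many. By \eqref{eq:lift}, it is not used. Only the first atom remains, and the path lies on its ray.
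\end{proof}

This completes the proof of Theorem \ref{th:generic}.

\appendix

\section{Proofs of Lemmas \ref{le:convex} and \ref{le:LD}}\label{app:LD}

Let $P_D$ and $G_D$ be the kernel and the Green function of a local process. For $D=\{1,2,3\}$, let them refer to the process killed at the origin. By positivity, any two states $x,y$ are joined by a {\it link}: a path with at most $|x-y|+2$ steps and probability at least $e^{-C(1+|x-y|)}$.

By Assumption \ref{as:basic} and supermultiplicativity, the killed process returns to a state after $t$ steps with probability at most $\rho^t$, for some $\rho<1$. Closed paths of a local process can be translated into the orthant, away from the origin. Closing a path with a link, we get, for every $D$,
\begin{equation}\label{eq:time}
P_D^t(x,y)\le\rho^te^{C(1+|x-y|)} .
\end{equation}

\begin{proof}[Proof of Lemma \ref{le:convex}]
Let $v$ be parallel to $F_D$. By subadditivity, $g_D(v)=-\lim n^{-1}\log G_D(0,nv)$ exists, is convex and homogeneous, and satisfies $G_D(0,v)\le Ce^{-g_D(v)}$. By \eqref{eq:time}, $g_D(v)+g_D(-v)\ge c|v|$. So $g_D$ is the support function of a compact convex set with nonempty interior.

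The series $\sum_vG_D(0,v)e^{\theta\cdot v}=\sum_m\Phi_D(\theta)^m$ converges in the interior of this set and diverges outside it. Since $\psi_D$ is convex and lower semicontinuous, the set is $\Gamma_D$, and $g_D=h_D$. It contains $0$ because $\Phi_D(0)$ is substochastic. Shifting paths away from the additional walls gives $h_{D'}\le h_D$.

The functions $\log\chi$ and $\log\psi_a$ are strictly convex in the interior of their domains, because the blocks are positive. Let $\hat G(\theta)$ be the generating matrix of a first passage one level down in coordinate $a$. A change of measure shows that $\hat G$ is finite exactly on $\pi_a\Gamma$ and has spectral radius $e^{\theta_a}$, where $\theta_a$ is the smaller root of $\chi=1$. Also $\Phi_a=\sum_vA_v^{\{a\}}e^{\theta\cdot\pi_av}\hat G^{v_a}$. Hence $\Gamma_a\subset\pi_a\Gamma$, and $\Gamma_a$ is strictly convex.

A corner of $\Gamma_a$ could lie only on $\partial\pi_a\Gamma$. There, the smaller root has derivative $-\infty$ in every inward direction. The entries of $\hat G$ are convex, so one of them has derivative $-\infty$, and then so does $\psi_a$. Thus every such direction enters $\Gamma_a$, and there is no corner.
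\end{proof}

\begin{proof}[Proof of Lemma \ref{le:LD}]
Define $d_D$ by routes in the domain of the local process.

{\it Lower bounds.} Consider a segment $v$ of a route, in a face $F_{D'}$. For large $R$, choose paths of one fixed duration from $0$ to about $Rv$, with total probability at least $e^{-R(h_{D'}(v)+\eps)}$. Repeat them along the dilated segment, and use links near its ends. In this way a route dilated by $n$ is followed with probability at least $e^{-n(\mathrm{cost}+o(1))}$.

For a closed route, \eqref{eq:time} then gives $\mbox{cost}\ge c\cdot\mbox{length}$, which implies the length bound. The estimate $\bnu_y\le Ce^{-c|y|}$, a consequence of Assumption \ref{as:basic}, gives $V(x)\ge c|x|$. Comparison with $G_D\le Ce^{-h_D}$ gives $d_D=h_D$ on the span of $F_D$.

{\it Upper bounds.} We show by induction on $|D|$ that
\[
P_D^t(x,y)\le e^{-d_D(x,y)+o(t)}\quad\mbox{uniformly in }x,y .
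\]
Cut the time into about $1/\eps$ blocks. There are polynomially many choices for the positions at the cuts. Call a position low if all its coordinates in $D$ are at most $K\eps t$, where $K$ is a large constant.

Between the first and the last low position, use links and $G_D\le Ce^{-h_D}$, or the trivial bound if $|D|=3$. The error in the exponent, including that of the following block, is $O(K\eps t)$. Every other block starts far from some wall $a\in D$. Neither the block nor a nearly optimal route between its ends can reach that wall. So the induction hypothesis for $D\setminus\{a\}$ applies to it.

Since $\eps$ is arbitrary, the claim follows. By \eqref{eq:time}, only times $t\le C(1+|x-y|)$ matter in $G$. Finally, $\bnu_y$ is a finite combination of values $G(x,y)$.
\end{proof}

\section{A local limit theorem with partially absorbing walls}\label{app:cone}

Let $\kappa\in\{1,2\}$ and $e>\kappa$. Write $x=(x',x'')\in\Z_+^\kappa\times\Z^{e-\kappa}$, and let $\ell(x)$ be the smallest coordinate of $x'$.

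Let $Q$ be a stochastic Markov additive kernel on $\Z^e$ with exponential moments and mean increment $v=(0,v'')$. Let $W\ge0$ be a kernel on $\Z_+^\kappa\times\Z^{e-\kappa}$, invariant under translation of $x''$. Assume that both are positive on all admissible jumps of size at most one, and that
\[
|W(x,y)-Q(x,y)|\le Ce^{-c\ell(x)-c|y-x|}.
\]
Write $W=Q^-+B$, where $Q^-=\min(W,Q)$, and assume that
\begin{equation}\label{eq:sub}
\textstyle\sum_tW^tB\mbox{ has bounded row sums and }\sum_tBW^t\mbox{ has bounded column sums.}
\end{equation}

Consider Brownian motion with the covariance of $Q$, killed when $x'$ leaves $\R_+^\kappa$. Let $u(x')$ be its positive harmonic function, homogeneous of degree $p$. Thus $p=1$ if $\kappa=1$, and $p=\pi/\beta$ if $\kappa=2$, where $-\cos\beta$ is the correlation of the two coordinates. Its kernel $k_t$ in the variables $x'$ has the following properties (see \cite{BS,DW}):
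\begin{itemize}
\item $k_1$ is bounded and continuous, and vanishes on the boundary;
\item $k_1(z,z')\sim c\,u(z)u(z')$ as $z,z'\to0$;
\item for $|z|\le1$, every moment of $k_1(z,\cdot)$ is $O(u(z))$.
\end{itemize}

\begin{lemma}\label{le:cone}
For every $m$,
\[
W^t(x,y)\le C_m(1+|x'|+|y'|)^{C_m}\,t^{-p-e/2}\bigl(1+|y-x-vt|/\sqrt t\bigr)^{-m}.
\]
There are positive functions $h,h^*$ of the cone coordinates and the phase, and a centred nondegenerate Gaussian density $g$, such that for fixed $x',y'$ and uniformly in $x'',y''$,
\[
t^{p+e/2}W^t(x,y)=h(x')\,h^*(y')\,g\bigl((y''-x''-v''t)/\sqrt t\bigr)+o(1).
\]
\end{lemma}

\begin{proof}
The hypotheses are symmetric under time reversal, so each step below also applies to the transposed kernel.

\smallskip
{\it Step 1: moments.} For a cone coordinate $x_j$ and small $c$, the function $e^{-cx_j}$ times a Perron vector is an eigenfunction of $Q$ with eigenvalue greater than one. It is bounded on the cone. Hence, for the $Q^-$-walk, $\sum_te^{-c\ell(X_t)}$ has a bounded mean, and by the Markov property it has bounded moments.

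Put $N=\sum_t(Q^-)^tB$. By \eqref{eq:sub}, $\sum_lN^l$ has bounded row sums, so the row sums of $N^l$ decay geometrically. In other words, the number of $B$-steps in a path has a geometric tail. Split a path at these steps, and apply the Doob and Cauchy--Schwarz inequalities to each part. For every $m\ge0$, we get
\begin{equation}\label{eq:mom}
\sum_yW^t(x,y)\,|y-x-vt|^m\le C_mt^{m/2},\qquad\sum_t\sum_yW^t(x,y)\,e^{-c\ell(y)}\le C .
\end{equation}

\smallskip
{\it Step 2: killing.} Up to a small mass, a path has boundedly many $B$-steps, all of them within a bounded distance of the boundary. A $Q^-$-walk started within $\delta\sqrt t$ of the boundary survives for a time of order $t$ with a probability that tends to zero with $\delta$, for large $t$. Hence the mass of $W^t(x,\cdot)$ is uniformly small for $\ell(x)\le\delta\sqrt t$. Together with the invariance principle for $Q$, this shows that the rescaled $W^t(x,\cdot)$ is weakly approximated by the killed Brownian motion, uniformly in $x$.

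\smallskip
{\it Step 3: a uniform local theorem.} Let $\omega(t)=\sup_{x,y}W^t(x,y)$, and fix $\eps>0$. If $\ell(x)\le\delta\sqrt t$ with $\delta$ small, then $W^{2t}(x,y)\le\eps\,\omega(t)$. Otherwise the first $\delta^3t$ steps agree with $Q$ up to a mass $\eps$, and we use the local bound for $Q$ and the bounded column sums of the powers of $W$. Therefore
\[
\omega(2t)\le C\eps\,\omega(t)+C_\eps t^{-e/2},\qquad\mbox{so}\qquad\omega(t)=O(t^{-e/2}).
\]
By Step 2, $t^{e/2}W^t(x,y)$ is now small if $x$ or $y$ is within $\delta\sqrt t$ of the boundary. Otherwise, replace the last $\delta^3t$ steps with $Q$, and combine the local limit theorem for $Q$ with Step 2. It follows that $t^{e/2}W^t(x,y)$ differs from the rescaled Brownian density by $o(1)$, uniformly in $x$ and $y$.

\smallskip
{\it Step 4: the harmonic function.} Fix a large $m>p$, and put
\[
M_t=\sum_yW^t(x,y)\Bigl(1+\frac{|y'|+|y''-x''-v''t|}{\sqrt t}\Bigr)^m,\qquad U_t=\sum_yW^t(x,y)\,u(y').
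\]
Use Step 2 for the points $y$ within $\sqrt{At}$ of $(0,x''+v''t)$, and \eqref{eq:mom} for the others. For each large $A$, as $t\to\infty$,
\begin{equation}\label{eq:M}
M_{At}\le C(At)^{-p/2}U_t+\bigl(CA^{-m/2}+o(1)\bigr)M_t,
\end{equation}
with $C$ independent of $A$. Put $R=1+|x'|$. Since $U_t\le Ct^{p/2}M_t$, it follows that $M_t\le C_\eps(R^2/t)^{p/2-\eps}$ for $t\ge R^2$.

Extend $u$ smoothly across the sides of the cone. Add to it its first and second derivatives, with phase-dependent coefficients that solve the Poisson equations of the phase process. By Taylor's formula, the resulting function $\tilde u$ satisfies
\[
|\tilde u-u|\le C(1+|y'|)^{p-1},\qquad|W\tilde u-\tilde u|\le C(1+|y'|)^{p-3}+C(1+|y'|)^{p-1}e^{-c\ell(y)} .
\]
The first term on the right is absent when $\kappa=1$.

Sum the second bound against $W^t(x,\cdot)$ over $T\le t\le2T$, where $T\ge R^2$. By \eqref{eq:mom}, and by Step 3 when $p<3$, the result is at most $CT^{(p-1)/2+\eps}M_{T/2}$. In the same way, the times $t\le R^2$ contribute $O(R^{p-1+\eps})$. These bounds are summable over dyadic $T$. Hence $W^t\tilde u(x)$ and $U_t$ converge to a common limit
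\[
h(x')=u(x')+O(R^{p-1/2}),
\]
and $U_t\le CR^p$. The limit is nonnegative, and it is positive far inside the cone. By positivity of the short jumps, it is positive everywhere. Now \eqref{eq:M} gives $M_t\le CR^Ct^{-p/2}$.

\smallskip
{\it Step 5: conclusion.} Split $t$ into three equal parts. Use the bound on $M_t$ for the first and the last part, and Step 3 with \eqref{eq:mom} for the middle one. This gives the upper bound.

For the limit, take parts of lengths $\delta t$, $(1-2\delta)t$ and $\delta t$, and replace the middle factor with the Brownian density, by Step 3. By the bound on $M_{\delta t}$, the intermediate points at a rescaled distance greater than $\delta^{1/4}$ from their centres are negligible as $\delta\to0$. At the other points, the density factorizes asymptotically into $u(z)u(z')$ times a Gaussian density in the free coordinates. By Step 4, the two sums against $u$ converge to $h(x')$ and $h^*(y')$, up to a constant factor that we absorb in $h^*$. Let $t\to\infty$ and then $\delta\to0$.
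\end{proof}

\end{document}
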